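\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,tikz}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bd}{\mathbf d}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\la}{\lambda}
\newcommand{\pocket}{{|}{\bullet}{|}}
\newcommand{\anch}{{|}{\circ}}
\DeclareMathOperator{\SStd}{SStd}
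\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\pk}[1]{\begin{tikzpicture}[scale=0.75,baseline=0.65cm]
\fill[blue!10] (-0.5,0) rectangle (0.5,2);
\draw[dashed] (-0.5,0)--(-0.5,2) (0.5,0)--(0.5,2);
\node[below] at (-0.5,0) {\scriptsize $L$};
\node[below] at (0.5,0) {\scriptsize $R$};
\draw[thick,rounded corners=3pt] #1;
\end{tikzpicture}}

\begin{document}

\title[An isomorphism theorem for diagrammatic Cherednik algebras]{A short proof of the Bowman--Speyer isomorphism theorem for diagrammatic Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bowman and Speyer on isomorphisms between subquotients of diagrammatic Cherednik algebras. Over any field, the subquotient obtained by adding $m$ of the $a$ addable $i$-nodes to a multipartition with no removable $i$-nodes depends only on $a$ and $m$. This weakens their hypothesis, determines the signs needed in their isomorphism, and yields their tensor product factorisation at the same time.
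\end{abstract}

\maketitle

\section*{Introduction}

Let $\Bbbk$ be a field of any characteristic. To a quantum characteristic $e$, a multicharge $\kappa\in(\ZZ/e\ZZ)^l$ and a weighting $\theta\in\RR^l$, Webster \cite{Web17} attaches a graded quasi-hereditary algebra $A(n,\theta,\kappa)$, the \emph{diagrammatic Cherednik algebra}. Over the complex numbers its graded decomposition numbers are coefficients of a canonical basis. In general they depend on the characteristic.

One family of decomposition numbers is particularly well behaved. Take a multipartition $\gamma$ without removable $i$-nodes, and let $\Gamma$ consist of the multipartitions formed by adding $m$ nodes of residue $i$ to it. In level one, the decomposition numbers labelled by $\Gamma$ were found by Tan and Teo \cite{TT13}, following Kleshchev \cite{Kle97} and Chuang, Miyachi and Tan \cite{CMT08}. Chuang and Tan \cite{CT16} later allowed several non-adjacent residues.

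Bowman and Speyer \cite{BS18} gave a structural explanation which reaches all levels. They attach to $\Gamma$ a subquotient $A_\Gamma$ of the diagrammatic Cherednik algebra, and to $\gamma$ a sequence $\chi(\gamma)$ describing its diagonals. Their main theorem \cite[Theorem 4.28]{BS18} states that $A_\Gamma\cong A_{\overline\Gamma}$ as graded algebras whenever $\chi(\gamma)$ and $\chi(\overline\gamma)$ are equivalent. The proof builds each diagonal from six kinds of brick, pulls strands, dots and crossings through the bricks, and checks the outcome against five identifications which generate the equivalence.

In this paper we compare every $A_\Gamma$ with the simplest one, which is the algebra $N(a,m)$ attached to the empty multipartition with $a$ components of charge $i$. We prove in Theorem \ref{main} that
\[
A_\Gamma\cong N(a,m),\qquad\text{where $a$ is the number of addable $i$-nodes of $\gamma$.}
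\]
Equivalent sequences give the same $a$, so the theorem of Bowman and Speyer follows (Corollary \ref{BS}). The same proof gives their tensor product factorisation, and it removes the restriction on $\kappa$ from their reduction of decomposition numbers to level one. Our isomorphism is their bijection of cellular bases, multiplied by explicit signs. These signs are absent from \cite{BS18}, and Example \ref{signs} shows that they cannot be omitted.

The proof rests on one observation. Each $i$-strand of $\gamma$ sits in a \emph{pocket} between two lines which behave like red strands, and a diagram which empties a pocket is zero. A short nilHecke calculation then shows that other $i$-strands pass through a pocket at the cost of a sign. Once the pockets are ignored, all that remains of $\gamma$ is one red strand for each addable $i$-node. The only result about these algebras which we quote in the proof is Webster's cellular basis theorem, on which \cite{BS18} also relies.

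The plan of moving $i$-strands across the stationary strands of $\gamma$ is due to Bowman and Speyer, and Proposition \ref{vanish} is our counterpart of \cite[Proposition 4.9 and Lemmas 4.15, 4.16]{BS18}. A black strand confined between two red ones, across which other strands slide up to sign, occurs in Webster's cup bimodules \cite[Section 4]{Web16}; our pockets are modelled on these. At the level of module categories, dependence on $a$ and $m$ alone is what one expects from Losev's filtration of highest weight $\mathfrak{sl}_2$-categorifications by basic ones \cite{Los15} and the uniqueness theorem of Losev and Webster \cite{LW15}. We make no use of that theory.

Section \ref{sec1} recalls the algebra and its cellular basis. Section \ref{sec2} introduces the subquotients and their pockets, and shows that certain diagrams vanish. Section \ref{sec3} contains the isomorphism and its consequences.

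\section{Diagrammatic Cherednik algebras}\label{sec1}

In this section we set up notation and write the defining relations in a form suited to our proof.

\subsection{Loadings and tableaux}
Fix $g>0$ and $e\in\{2,3,\dots\}\cup\{\infty\}$, and put $I=\ZZ/e\ZZ$ (or $I=\ZZ$ if $e=\infty$). Fix $\kappa\in I^l$ and $\theta\in\RR^l$ with $\theta_k-\theta_{k'}\notin g\ZZ$ for $k\neq k'$. We identify an $l$-multipartition with its set of nodes. The node $X=(r,c,k)$ has \emph{residue} $\kappa_k+c-r\in I$. Its \emph{successors} are $(r+1,c,k)$ and $(r,c+1,k)$, and it is a \emph{predecessor} of each of them. Put
\[
\xi(X)=\theta_k+g(r-c),\qquad x(X)=\xi(X)+(r+2c)\epsilon .
\]
The nodes with a given value of $\xi$ are those with given $k$ and $r-c$; they form a \emph{diagonal}. We take $\epsilon>0$ so small that $(r+2c)\epsilon$ is less than the distance between any two values of $\xi$, for each of the finitely many nodes which we meet.

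A \emph{loading} is a set of $n$ points of $\RR$, in general position, labelled by residues. A multipartition $\la$ has the loading $\bi_\la=\{x(X)\mid X\in\la\}$. We write $\mu\trianglelefteq\la$ if some residue-preserving bijection $\bi_\la\to\bi_\mu$ moves every point weakly to the right. A \emph{semistandard tableau} of shape $\la$ and weight $\bj$ is a residue-preserving bijection $\sT\colon\la\to\bj$ such that
\begin{equation}\label{ss}
\sT(1,1,k)>\theta_k,\qquad \sT(r+1,c,k)>\sT(r,c,k)+g,\qquad \sT(r,c+1,k)>\sT(r,c,k)-g
\end{equation}
whenever these nodes lie in $\la$. We denote the set of these by $\SStd(\la,\bj)$, and abbreviate $\bi_\mu$ to $\mu$ in such notation.

\begin{rmk}
In \cite{BS18,Web17} the offset is $(r+c)\epsilon$. Deforming it through $(r+tc)\epsilon$, for $1\leq t\leq2$, never changes the relative order of the numbers $x(X)$, $x(X)-g$ and $\theta_k$. So our choice gives the same order, tableaux and algebra. It serves only to keep the walls defined below apart.
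\end{rmk}

\subsection{Diagrams and relations}
A \emph{diagram} consists of $n$ black strands in $\RR\times[0,1]$, running upwards from one loading to another. Each strand has a residue and may carry dots. Each black strand has a \emph{ghost}, drawn $g$ units to its left, and there is a vertical red strand of residue $\kappa_k$ at each $\theta_k$. Everything is in general position. The product $dd'$ is $d$ stacked on top of $d'$, or zero if the loadings do not match. We write $d^*$ for $d$ turned upside down, and $1_\bj$ for the diagram with vertical strands at $\bj$.

Fix a sign $\eta=\pm1$ (see Remark \ref{eta}). An \emph{$i$-wall} is a curve $W$ of one of the following three kinds. It has a sign $\sigma_W$ and a dot $y_W$.
\[
\begin{array}{l|c|l}
W&\sigma_W&y_W\\ \hline
\text{a red $i$-strand}&1&0\\
\text{the ghost of a black $(i-1)$-strand}&\eta&\text{a dot on that black strand}\\
\text{the curve $g$ units to the right of a black $(i+1)$-strand}&-\eta&\text{a dot on that black strand}
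\end{array}
\]
An $i$-strand crosses a wall of the third kind exactly when its ghost crosses the $(i+1)$-strand. From now on, strands are black unless we say otherwise.

\begin{defn}
Let $\bA$ be the $\Bbbk$-span of all diagrams, modulo the following relations. The first four are local.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $\psi$ is the crossing of two neighbouring $i$-strands, and $y_1,y_2$ are dots in the left and right positions, then
\[
\psi^2=0,\qquad \psi y_1-y_2\psi=1=y_1\psi-\psi y_2 .
\]
\item\label{R2} If $w$ denotes an $i$-strand crossing an $i$-wall $W$ from left to right (reading upwards), and $y$ is a dot on this strand, then
\[
w^*w=\sigma_W(y-y_W),\qquad ww^*=\sigma_W(y-y_W).
\]
\item\label{R3} For two $i$-strands on opposite sides of an $i$-wall $W$, the crossings to the right and to the left of $W$ are related by
\[
w^*\psi w-w\psi w^*=\sigma_W .
\]
\item\label{R4} All other local moves are free. That is, one may apply isotopies, slide a dot through any crossing not covered by \ref{R1}, pull apart any bigon not covered by \ref{R1} or \ref{R2}, and pass through any triple point not covered by \ref{R3}.
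\item\label{R5} We have $1_\bj=0$ if a non-empty set of points of $\bj$ lies more than $g$ units to the left of all the other points and of all the red strands.
\end{enumerate}
The \emph{diagrammatic Cherednik algebra} is $A=A(n,\theta,\kappa)=\bigoplus_{\mu,\nu}1_\mu\bA1_\nu$, where $\mu,\nu$ run over the $l$-multipartitions of $n$.
\end{defn}

These algebras are graded. A dot has degree $2$, and a crossing of two $i$-strands has degree $-2$. A crossing of an $i$-strand with a red $i$-strand or an $(i-1)$-ghost has degree $1$. Other crossings have degree $0$.

\begin{rmk}\label{eta}
These are the relations (1.1)--(1.15) of \cite{BS18}, apart from a misprinted sign. There, (1.6) and (1.7) are \ref{R2} with $\eta=-1$, whereas (1.9) and (1.10) are \ref{R3} with $\eta=1$. The two signs must agree, because the other relations give
\[
(w^*\psi w-w\psi w^*)w=\sigma_W\,w(y_1\psi-\psi y_2)=\sigma_Ww.
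\]
We allow either value of $\eta$, and so cover both ways of correcting the misprint.
\end{rmk}

\subsection{The cellular basis}
For $\sT\in\SStd(\la,\bj)$, let $B_\sT\in1_\bj\bA1_\la$ be a diagram without dots or bigons which joins $x(X)$ to $\sT(X)$ for every $X\in\la$. We draw it with straight strands, perturbing the non-vertical ones into general position. For $\sS,\sT$ of the same shape, put $C_{\sS\sT}=B_\sS B_\sT^*$. Taking $\sS=\sT=x|_\la$ gives $1_\la$.

\begin{thm}[{\cite[Theorem 4.11]{Web17}}]\label{cell}
For any loadings $\bi$ and $\bj$, the elements $C_{\sS\sT}$, with $\sS\in\SStd(\la,\bi)$, $\sT\in\SStd(\la,\bj)$ and $\la$ an $l$-multipartition of $n$, form a basis of $1_\bi\bA1_\bj$. Together they form a graded cellular basis with respect to $\trianglelefteq$. In particular, those whose shape lies in a given upward closed set span a two-sided ideal.
\end{thm}

\section{The subquotients and their pockets}\label{sec2}

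In this section we define $A_\Gamma$, and use Theorem \ref{cell} to find diagrams which vanish in it.

\subsection{The subquotients}
Fix $S\subseteq I$ such that $i\in S$ implies $i\pm1\notin S$. For the isomorphism theorem of \cite{BS18} one needs only $S=\{i\}$. Call a node, point or strand \emph{active} if its residue lies in $S$, and \emph{passive} otherwise. The predecessors and successors of an active node are passive.

Let $\gamma$ be a multipartition with no removable active node. For $i\in S$, let $a_i$ be the number of addable $i$-nodes of $\gamma$, and fix $0\leq m_i\leq a_i$. Put $n=|\gamma|+\sum_im_i$. Let $\Gamma$ be the set of multipartitions formed by adding to $\gamma$ exactly $m_i$ nodes of residue $i$, for each $i\in S$. No added node is a predecessor of another, so all of them are addable nodes of $\gamma$. Choosing the leftmost addable nodes of each residue gives the greatest element $\gamma^+$ of $\Gamma$, and choosing the rightmost gives the least element $\gamma^-$.

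Every active node of $\gamma$ has a successor in $\gamma$, which is passive. So a multipartition which contains the passive nodes of $\gamma$ contains $\gamma$, and therefore
\begin{equation}\label{inGamma}
\text{if $\la\trianglelefteq\gamma^+$ and $\la$ has the same passive nodes as $\gamma$, then $\la\in\Gamma$.}
\end{equation}
As $\gamma^+$ and $\gamma^-$ have the same passive nodes, it follows that $\Gamma=\{\la\mid\gamma^-\trianglelefteq\la\trianglelefteq\gamma^+\}$.

\begin{defn}
Put $f=\sum_{\mu\ntrianglelefteq\gamma^+}1_\mu$ and $Q=\bA/\bA f\bA$, and let $A_\Gamma=\bigoplus_{\mu,\nu\in\Gamma}1_\mu Q1_\nu$.
\end{defn}

Thus $A_\Gamma$ is the truncation of $A/AfA$ by $\sum_{\mu\trianglerighteq\gamma^-}1_\mu$, which is the subquotient studied in \cite{BS18}. The elements $C_{\sS\sT}=B_\sS1_\la B_\sT^*$ with $\la\ntrianglelefteq\gamma^+$ lie in $\bA f\bA$, and by Theorem \ref{cell} they span an ideal containing $f$. Hence
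\begin{equation}\label{Qbasis}
\text{the elements $C_{\sS\sT}$ of shape $\la\trianglelefteq\gamma^+$ form a basis of $Q$.}
\end{equation}
In particular, $1_\bj=0$ in $Q$ if no semistandard tableau of weight $\bj$ has shape $\la\trianglelefteq\gamma^+$.

\subsection{Pockets and anchors}
We regard the $k$th red strand as the predecessor of $(1,1,k)$. Then every $i$-wall in an idempotent $1_\mu$ comes from a predecessor of some $i$-node. Let $X_1,X_2,\dots$ be the nodes of a diagonal of residue $i$, in order. The node $X_1$ has one predecessor. The two successors of $X_t$ are the two predecessors of $X_{t+1}$, and they give $i$-walls at $x(X_t)+\epsilon$ and $x(X_t)+2\epsilon$, while $x(X_{t+1})=x(X_t)+3\epsilon$. So the possible walls are arranged as
\begin{equation}\label{pattern}
{|}\ X_1\ {|}\,{|}\ X_2\ {|}\,{|}\ X_3\ \cdots
\end{equation}
A wall is present when it is red or its node lies in $\mu$. Different diagonals occupy disjoint intervals.

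\begin{lem}\label{word}
Let $i\in S$. Reading from left to right, write $|$ for each $i$-wall of $1_\gamma$, write $\bullet$ for each $i$-node of $\gamma$, and write $\circ$ for each addable $i$-node. The resulting word is a concatenation of blocks $\pocket$ and $\anch$. In each block the left wall comes from a predecessor of the node, and the right wall, if any, from a successor.
\end{lem}

\begin{proof}
Suppose that $\gamma$ meets the diagonal \eqref{pattern} in $X_1,\dots,X_d$. If $d=0$, only the first wall can be present, and it is present exactly when $X_1$ is addable. If $d>0$, all the walls before $X_d$ are present, and none after $X_{d+1}$ is. Of the two walls in between, at least one is present because $X_d$ is not removable, and both are present exactly when $X_{d+1}$ is addable. So the diagonal contributes $(\pocket)^d$, followed by $\anch$ if $X_{d+1}$ is addable.
\end{proof}

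\begin{defn}
The strip between the walls $L$ and $R$ of a block $\pocket$ is the \emph{pocket} $P$ of its node. Its sign is $\sigma_P=-\sigma_L\sigma_R$. The wall of a block $\anch$ is the \emph{anchor} of its addable node. We speak of $i$-pockets and $i$-anchors to specify the residue. An $i$-pocket is \emph{empty} in a loading if it contains no point of residue $i$.
\end{defn}

\begin{eg}
Take $e=5$, $\kappa=(0)$, $i=0$ and $\gamma=(10,9^2,6,4^2,3,2,1^2)$, as in \cite[Example 4.2]{BS18}. The word, with its diagonals spaced apart, is
\[
\anch\qquad(\pocket)^3\qquad(\pocket)^4\,\anch\qquad(\pocket)^2\,\anch\qquad\anch .
\]
There are nine pockets and four anchors.
\end{eg}

\subsection{Tableaux and vanishing diagrams}
The next lemma says that a tableau has no choice on passive nodes.

\begin{lem}\label{rigid}
Let $\bj$ be a loading whose passive points are indexed by the passive nodes $Y$ of $\gamma$, where the point $p(Y)$ has the residue of $Y$. Suppose that $p(Y)\leq x(Y)$ for all $Y$, and that $p$ increases along each diagonal. If $\la\trianglelefteq\gamma^+$ and $\sT\in\SStd(\la,\bj)$, then $\la\in\Gamma$ and $\sT(Y)=p(Y)$ for all passive $Y\in\gamma$.
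\end{lem}

\begin{proof}
By \eqref{ss}, we have $\sT(X)>\xi(X)$ for all $X\in\la$, and $\sT$ increases along each diagonal. Define a bijection $\pi$ from the passive nodes of $\la$ to those of $\gamma$ by $\sT(X)=p(\pi X)$. Then $\xi(X)<x(\pi X)$, and so $\xi(X)\leq\xi(\pi X)$ by the choice of $\epsilon$. On the other hand, $\la\trianglelefteq\gamma^+$ implies that the sum of $\xi$ over the passive nodes of $\la$ is at least its sum over those of $\gamma$. Hence $\xi(X)=\xi(\pi X)$ for every $X$. On each passive diagonal, $\pi$ is therefore an increasing bijection between two initial segments, so it is the identity. Now apply \eqref{inGamma}.
\end{proof}

Call a loading \emph{frozen} if its passive points are those of $\bi_\gamma$.

\begin{prop}\label{vanish}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The algebra $A_\Gamma$ has basis $\{C_{\sS\sT}\mid\sS\in\SStd(\la,\mu),\ \sT\in\SStd(\la,\nu),\ \la,\mu,\nu\in\Gamma\}$. For $\la,\mu\in\Gamma$, the set $\SStd(\la,\mu)$ consists of the residue-preserving bijections which fix the position of each node of $\gamma$ and move each node of $\la\setminus\gamma$ weakly to the right.
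\item If $\bj$ is frozen and has an empty pocket, then $1_\bj=0$ in $Q$.
\item Let $i\in S$. If $\bj$ is frozen, contains $\bi_\gamma$, and has a further $i$-point to the left of all the $i$-anchors, then $1_\bj=0$ in $Q$.
\item Let $\mu\in\Gamma$ and $X\in\gamma$, and let $y_X$ be a dot on the strand of $X$. Then $y_X1_\mu=0$ in $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\bj$ be frozen. By Lemma \ref{rigid}, a semistandard tableau of weight $\bj$ and shape $\la\trianglelefteq\gamma^+$ has $\la\in\Gamma$ and fixes the position of each passive node. For a bijection with these two properties, \eqref{ss} says that each active node is sent to the right of the walls of its predecessors, and to the left of the walls of its successors in $\la$. By Lemma \ref{word}, this means precisely that
\begin{itemize}
\item each active node of $\gamma$ is sent into its pocket, and
\item each node of $\la\setminus\gamma$ is sent to the right of its anchor.
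\end{itemize}
Parts (a)--(c) now follow from \eqref{Qbasis}. In (a), each pocket contains just one point of $\bi_\mu$ of its residue. In (b), the node of the empty pocket has no possible image. In (c), the region to the left of all the $i$-anchors contains more $i$-points than $i$-pockets, so some point has no possible preimage.

(d) Let $j$ be the residue of $X=(r,c,k)$, and let $W$ be the nearest $j$-wall to the left of $X$ in $1_\mu$. By \eqref{pattern}, it comes from a predecessor $Y$ of $X$, and no $j$-strand lies between $W$ and $X$. Form $\bj$ from $\bi_\mu$ by moving the point of $X$ just across $W$. By \ref{R2} and \ref{R4}, the element $(y_X-y_W)1_\mu$ factors through $1_\bj$. We have $y_W1_\mu=0$, either because $Y$ is red or by induction on $r+c$. So it suffices to show that $1_\bj=0$.

If $X$ is active, this follows from (b). If $X$ is passive, suppose that $\sT\in\SStd(\la,\bj)$ with $\la\trianglelefteq\gamma^+$. By Lemma \ref{rigid}, $\sT$ sends $X$ to the left of $W$ and fixes the positions of the other passive nodes. Then \eqref{ss} shows that $Y$ is not red and that $\sT(Y)<x(Y)$, so $Y$ is active. The predecessors of $Y$ have not moved. Hence $\sT(Y)$ lies in the pocket of $Y$, to the left of $x(Y)$. But $\bj$ has no point of the required residue there. So no such $\sT$ exists, and $1_\bj=0$.
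\end{proof}

\section{The isomorphism theorem}\label{sec3}

In this section we show that pockets can be ignored up to sign, and deduce the isomorphism.

\subsection{Strands passing through pockets}
Call a diagram in $A_\Gamma$ \emph{frozen} if all its passive strands are vertical. In such a diagram the $i$-walls, for $i\in S$, are the vertical lines of Lemma \ref{word}. By \ref{R4}, all that matters about the $i$-strands is their arrangement relative to one another and to these walls. A dot on a passive strand slides to the bottom of the diagram, where it vanishes by Proposition \ref{vanish}(d). So in a frozen diagram \ref{R2} becomes
\begin{equation}\label{bigon}
w^*w=\sigma_Wy,\qquad ww^*=\sigma_Wy .
\end{equation}
The identities in the next two lemmas are local. They hold in $A_\Gamma$ wherever they occur in a frozen diagram, provided that no further $i$-strand is in the pocket at that height.

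Let $P$ be an $i$-pocket with left wall $L$ and right wall $R$, and write $\ell$ and $r$ for the rightward crossings of these walls. Suppose that one $i$-strand stands in $P$, and let $u=r\psi\ell$ be the diagram in which a second $i$-strand passes through $P$ from left to right; see Figure \ref{fig}. It has degree $1-2+1=0$.

\begin{figure}[ht]
\[
u\ =\ \pk{(0,0)--(0,2) (-1,0)--(1,2)}
\]
\[
\pk{(0,0)--(0,2) (-1,0)--(0.9,0.8)--(0.9,1.2)--(-1,2)}
\ =\ -\sigma_R\ \pk{(-1,0)--(-0.4,0.7)--(0,1.3)--(0,2) (-1,2)--(-0.4,1.3)--(0,0.7)--(0,0)}
\ =\ -\sigma_L\sigma_R\ \pk{(-1,0)--(-1,2) (0,0)--(0,2)}
\ -\ \sigma_R\ \pk{(-1,0)--(-1,0.7)--(-0.6,1.3)--(0,2) (-1,2)--(-1,1.3)--(-0.6,0.7)--(0,0)}
\]
\caption{The diagram $u$ and the calculation of $u^*u$. The pocket is shaded. The last diagram is zero, since its pocket is empty at half height.}
\label{fig}
\end{figure}

\begin{lem}\label{through}
We have $u^*u=\sigma_P$ and $uu^*=\sigma_P$. Moreover, a dot on the passing strand slides through $u$ and through $u^*$.
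\end{lem}

\begin{proof}
The diagrams $\ell\psi\ell^*$ and $r^*\psi r$ take both strands out of $P$, so they vanish by Proposition \ref{vanish}(b). Thus \ref{R3} gives $\ell^*\psi\ell=\sigma_L$ and $r\psi r^*=-\sigma_R$. By \ref{R1} we have $\psi y_2\psi=-\psi$ and $\psi y_1\psi=\psi$. Using \eqref{bigon}, we obtain
\begin{align*}
u^*u&=\ell^*\psi(r^*r)\psi\ell=\sigma_R\,\ell^*\psi y_2\psi\ell=-\sigma_R\,\ell^*\psi\ell=-\sigma_L\sigma_R,\\
uu^*&=r\psi(\ell\ell^*)\psi r^*=\sigma_L\,r\psi y_1\psi r^*=\sigma_L\,r\psi r^*=-\sigma_L\sigma_R,\\
uy_1-y_2u&=r(\psi y_1-y_2\psi)\ell=r\ell .
\end{align*}
In $r\ell$, one strand enters $P$ and then the other leaves it. An isotopy reverses the order of these two events and so empties the pocket. Hence $r\ell=0$ and $uy_1=y_2u$. Applying $*$ gives the statement for $u^*$.
\end{proof}

We now picture $P$, together with the strand standing in it, as a single vertical line. Its crossings with other $i$-strands are $u$ and $u^*$.

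\begin{lem}\label{crossing}
A crossing $\psi$ of two passing $i$-strands can be moved across $P$ at no cost. That is, $\psi uu=uu\psi$ and $\psi u^*u^*=u^*u^*\psi$ if the strands pass in the same direction, and $u^*\psi u=u\psi u^*$ if they pass in opposite directions.
\end{lem}

\begin{proof}
If the directions agree, slide $\psi$ past $L$, the standing strand and $R$ in turn. All three moves are free by \ref{R4}. Now multiply $\psi uu=uu\psi$ by $u^*$ on each side. This gives $u^*\psi u\,(uu^*)=(u^*u)\,u\psi u^*$, and both bracketed factors equal $\sigma_P$ by Lemma \ref{through}.
\end{proof}

\subsection{The algebra isomorphism}
Let $N(a,m)$ be the algebra $A_\Gamma$ for the empty multipartition of level $a$, with $e=\infty$, $\kappa=(0,\dots,0)$, $\theta_1<\dots<\theta_a$, $S=\{0\}$ and $m_0=m$. We put $N(0,0)=\Bbbk$. Here $\Gamma$ contains every multipartition of $m$ whose nodes all have residue $0$, so the quotient by $f$ imposes no relation. The only $0$-walls are red, so the ghosts can be ignored. Thus $N(a,m)$ is spanned by diagrams of $a$ red and $m$ black strands, subject only to \ref{R1}--\ref{R5}. It is an idempotent truncation of Webster's $\mathfrak{sl}_2$ tensor product algebra \cite[Section 2]{Web16}.

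Return to a general $\gamma$, and put $N=\bigotimes_{i\in S}N(a_i,m_i)$. Number the addable nodes of each residue from left to right. Applying Proposition \ref{vanish}(a) to $\gamma$ and to the empty multipartitions, we see that the cellular bases of $A_\Gamma$ and $N$ have the same indexing set. We write $B^\circ_\sT$ and $C^\circ_{\sS\sT}$ for the elements of $N$ which correspond to $B_\sT$ and $C_{\sS\sT}$.

For an addable $i$-node $X$ of $\gamma$, with $i\in S$, let $s(X)$ be the product of the signs of all the $i$-pockets and $i$-anchors to the left of $X$. For $\la\in\Gamma$, put $s(\la)=\prod_{X\in\la\setminus\gamma}s(X)$.

\begin{thm}\label{main}
There is an isomorphism of graded $\Bbbk$-algebras
\[
\Psi\colon\bigotimes_{i\in S}N(a_i,m_i)\longrightarrow A_\Gamma,\qquad
\Psi(C^\circ_{\sS\sT})=s(\la)s(\mu)\,C_{\sS\sT},
\]
where $\sS\in\SStd(\la,\mu)$, $\sT\in\SStd(\la,\nu)$ and $\la,\mu,\nu\in\Gamma$.
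\end{thm}

\begin{proof}
Let $d=\bigotimes_id_i$ be a tensor product of diagrams. Draw $d_i$ with its red strands on the $i$-anchors and its endpoints at the corresponding addable nodes, and give its black strands residue $i$. Put it in general position with respect to the $i$-pockets, regarded as lines. Thus its dots and crossings lie outside these pockets, and its strands pass through them one at a time. Superimposing the black strands of all the $d_i$ on $1_\gamma$ gives a frozen diagram $\widehat d$, in which each passage through a pocket is a copy of $u$ or $u^*$.

Let $\sgn(\widehat d\,)$ be the product of a factor $\sigma_P$ or $\sigma_W$ for each \emph{rightward} crossing of a strand of $d_i$ with an $i$-pocket $P$ or an $i$-anchor $W$, over all $i\in S$. Define
\[
\Psi(d)=\sgn(\widehat d\,)\,\widehat d .
\]

\smallskip\noindent\textbf{Step 1: $\Psi(d)$ does not depend on the drawing.}
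Two drawings of $d_i$ differ by an isotopy, which we may take to be generic with respect to the pockets. The arrangement then changes only when a dot passes a pocket, when a crossing passes a pocket, or when a bigon with a pocket $P$ appears or disappears. By Lemmas \ref{through} and \ref{crossing}, the first two events change neither $\widehat d$ nor its sign, and the third multiplies both by $\sigma_P$.

\smallskip\noindent\textbf{Step 2: $\Psi$ is a graded homomorphism.}
By Step 1, we may assume that a local relation of $N(a_i,m_i)$ is applied away from the pockets. Then \ref{R1} and \ref{R4} are sent to the same relations in $A_\Gamma$. Consider \ref{R2} or \ref{R3} at a red strand which is drawn on the anchor $W$. Each term on the left has exactly one rightward crossing of $W$, and the right-hand side has none. So the images are
\[
\sigma_Ww^*w=y,\qquad\sigma_Www^*=y,\qquad\sigma_W(w^*\psi w-w\psi w^*)=1,
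\]
which hold by \eqref{bigon} and \ref{R3}. A diagram $d_i$ killed by \ref{R5} has, at some height, a black strand to the left of all its red strands. Its image vanishes by Proposition \ref{vanish}(c).

Hence $\Psi$ is well defined on $N$. The construction commutes with stacking, so $\Psi$ is multiplicative. It preserves degrees, because passing through a pocket has degree $0$ and crossing an anchor has degree $1$.

\smallskip\noindent\textbf{Step 3: $\Psi$ sends a basis to a basis.}
Let $\sS\in\SStd(\la,\mu)$, and draw $d=B^\circ_\sS$ with every strand moving weakly to the right. Both $\widehat d$ and $B_\sS$ are frozen and have no dots. For each $i\in S$ they induce the same permutation of the $i$-strands and $i$-walls, and no two of these curves cross twice. Any two reduced words for a permutation are related by braid moves, so the two diagrams differ by isotopies and triple point moves. None of these is an instance of \ref{R3}, since no $i$-strand crosses an $i$-wall leftwards. Therefore $\widehat d=B_\sS$.

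A strand running from $X$ to $X'$ contributes $s(X)s(X')$ to the sign, so $\Psi(B^\circ_\sS)=s(\la)s(\mu)B_\sS$. The reflected diagrams have no rightward crossings, so $\Psi((B^\circ_\sT)^*)=B_\sT^*$. This proves the stated formula, and $\Psi$ is bijective by Proposition \ref{vanish}(a).
\end{proof}

Applying the theorem to $S$ and to each of its one-element subsets gives the tensor product factorisation of \cite[Theorem 5.4]{BS18}.

\subsection{Two subquotients with a single residue}
From now on $S=\{i\}$. We use bars for a second set of data over the same field. Its quantum characteristic, level, multicharge, weighting and degree may all differ from those of the first.

\begin{cor}\label{BS}
Suppose that $\gamma$ has no removable $i$-node, that $\overline\gamma$ has no removable $\overline\imath$-node, and that they have the same number of addable nodes of these residues. This last condition holds whenever $\chi(\gamma)\sim\chi(\overline\gamma)$ in the sense of \cite[Definition 4.26]{BS18}. Form $\Gamma$ and $\overline\Gamma$ by adding $m$ nodes, and match their multipartitions and tableaux by numbering the addable nodes from left to right. Then
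\begin{equation}\label{Phi}
C_{\sS\sT}\longmapsto s(\la)s(\mu)s(\overline\la)s(\overline\mu)\,C_{\overline\sS\,\overline\sT}\qquad(\sS\in\SStd(\la,\mu),\ \sT\in\SStd(\la,\nu))
\end{equation}
is an isomorphism of graded $\Bbbk$-algebras $A_\Gamma\to A_{\overline\Gamma}$.
\end{cor}

\begin{proof}
The map is $\overline\Psi\circ\Psi^{-1}$. As for the claim about $\chi$, the sequence $\chi(\gamma)$ consists of symbols $\pm\bd^j_k$, and those with $j=0$ correspond to the addable $i$-nodes. Of the identifications which generate $\sim$, the first exchanges $\pm\bd_4^j$ with $\mp\bd_5^j$, and the other four involve no symbol with $j=0$. So the number of addable $i$-nodes is preserved.
\end{proof}

Write $\Delta(\la)$ and $L(\la)$ for the standard and simple $A$-modules, and let
\[
d_{\la\mu}(t)=\sum_k[\Delta(\la):L(\mu)\langle k\rangle]\,t^k.
\]

\begin{cor}\label{decomp}
In the situation of Corollary \ref{BS}, for all $\la,\mu\in\Gamma$ and $j\geq0$ we have
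\[
d_{\la\mu}(t)=d_{\overline\la\,\overline\mu}(t),\qquad
\Ext^j_A(\Delta(\la),\Delta(\mu))\cong\Ext^j_{\overline A}(\Delta(\overline\la),\Delta(\overline\mu)).
\]
If $\gamma$ has $a\geq1$ addable $i$-nodes, then $\overline\gamma$ can always be chosen of level one, with any finite $\overline e$.
\end{cor}

\begin{proof}
The algebra $A_\Gamma$ is obtained from the quasi-hereditary algebra $A$ by passing to a saturated set of weights and then truncating to a cosaturated subset. Both operations preserve the composition multiplicities of the surviving standard modules and the extension groups between them \cite[Appendix]{Don98}, and both respect the grading. The map \eqref{Phi} matches the cellular bases up to sign, so it matches the graded standard modules and their simple heads.

For the last statement, take $\overline\kappa=(0)$ and let $\overline\gamma$ have parts $(a-r)(\overline e-1)$ for $1\leq r<a$. Its $a$ addable nodes all have residue $1-a$, and its removable nodes all have residue $-a$.
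\end{proof}

\begin{rmk}
The formula for $d_{\la\mu}(t)$ in \cite[Theorems 4.12 and 4.30]{BS18} is obtained by passing to level one and quoting \cite[Theorem 4.4]{TT13}, which we do not reprove. In positive characteristic, Bowman and Speyer assume that $i$ occurs at most once in $\kappa$. They use this only to find a suitable $\overline\gamma$ of level one, so Corollary \ref{decomp} makes the assumption unnecessary.
\end{rmk}

\subsection{The signs}
The isomorphism in \cite[Theorem 4.28]{BS18} is stated to be the unsigned map $\Phi\colon C_{\sS\sT}\mapsto C_{\overline\sS\,\overline\sT}$. We end by comparing it with \eqref{Phi}. Nothing above depends on this comparison.

Consider a diagonal with symbol $\pm\bd^j_k$. The product of the signs of its pockets and anchor has a factor $\sigma_W$ for each wall and a factor $-1$ for each node of $\gamma$ on the diagonal. The first wall contributes $\eta$, $-\eta$ or $1$, according as $k=4$, $5$ or $6$. A node with both successors in $\gamma$ contributes $(-1)\cdot\eta\cdot(-\eta)=1$, counting their walls. A last node with only one successor contributes $-\eta$ if $j=2$, and $\eta$ if $j=3$. In particular, the product does not depend on the prefix $\pm$.

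Identifications (ii)--(v) of \cite[Definition 4.26]{BS18} preserve the product of these signs over the symbols involved, if the formal symbols $\pm\emptyset$ are given the signs $\pm1$. So they preserve every $s(X)$. For sequences related by these identifications, and in particular for equal sequences, \eqref{Phi} is exactly $\Phi$. Identification (i) reverses the sign of a diagonal, and then the signs in \eqref{Phi} can be necessary.

\begin{eg}\label{signs}
Take $e=5$, $i=0$, $m=1$ and $\theta_1\ll\theta_2\ll\theta_3$ on both sides, and let
\[
\kappa=(0,0,4),\quad\gamma=(\varnothing,\varnothing,(1)),\qquad
\overline\kappa=(0,0,1),\quad\overline\gamma=(\varnothing,\varnothing,(2,2,1)).
\]
The sequences $\chi(\gamma)=(+\bd_6^0,+\bd_6^0,+\bd_4^0)$ and $\chi(\overline\gamma)=(+\bd_6^0,+\bd_6^0,-\bd_5^0)$ are equivalent. The values of $s$ on the three addable nodes are $1,1,\eta$ for $\gamma$, and $1,1,-\eta$ for $\overline\gamma$.

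In each algebra, let $b_p$ be the basis element which carries the added node from the $p$th position to the next. In $N(3,1)$ we have $b_2^*b_2=b_1b_1^*$ by \ref{R2}. So Theorem \ref{main} gives
\[
b_2^*b_2=\eta\,b_1b_1^*\ \text{ in }A_\Gamma,\qquad b_2^*b_2=-\eta\,b_1b_1^*\ \text{ in }A_{\overline\Gamma}.
\]
Since $b_2$, $b_2^*$ and $b_1b_1^*$ are all cellular basis elements, $\Phi$ is not multiplicative unless $\Bbbk$ has characteristic $2$. The discrepancy comes from the factor $(-1)^{b_1}$ in \cite[Proposition 4.23]{BS18}, where the exponent counts the nodes with two successors. The two walls following such a node have opposite signs, and this cancels that factor.
\end{eg}

\end{document}
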